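\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[Separation cutoffs for tensor powers]{Separation cutoffs for tensor powers of irreducible representations of the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random walk on partitions of $n$ given by tensoring with an arbitrary irreducible representation $\eta$ of $S_n$, of dimension greater than one, is analyzed. It has a separation cutoff exactly when the longest row or column of $\eta$ has length $n^{1-o(1)}$. The cutoff time is an explicit function, with three regimes, of the character ratios of $\eta$ at a transposition and a 3-cycle. Inside two of the regimes the exact asymptotics of the separation distance are also found. The main tool is a recursion for a non-negative refinement of Kronecker multiplicities.
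\end{abstract}

\maketitle

\section{Introduction}

High tensor powers of a representation $\eta$ of $S_n$ usually resemble a multiple of the regular representation. The speed of this convergence is measured by a random walk on $Irr(S_n)$, which moves from $\lambda$ to $\mu$ with probability
\[ K(\lambda,\mu)=\frac{d_\mu\, m_\mu(\lambda\otimes\eta)}{d_\lambda d_\eta}. \]
Here $d$ denotes dimension and $m$ multiplicity. The Plancherel measure $\pi(\lambda)=d_\lambda^2/n!$ is stationary. Starting from the trivial representation $\hat 1$, the separation distance after $r$ steps is
\[ s(r)=\max_\lambda\left[1-\frac{K^r(\hat 1,\lambda)}{\pi(\lambda)}\right]. \]
So $s(r)$ is small when every irreducible representation receives nearly its full share of $\eta^{\otimes r}$. Our starting point is a theorem of Fulman.

\begin{theorem}[\cite{F2}] \label{old}
If $\eta$ is the $n$-dimensional defining representation and $c$ is fixed, then
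\[ s(n\log n+cn)=1-e^{-e^{-c}}(1+e^{-c})+O\left(\frac{\log n}{n}\right). \]
\end{theorem}

Total variation convergence has been studied for this walk \cite{F1}, for modular and quantum analogues \cite{BDLT}, and for Weil representations \cite{FLT}. For general irreducible representations of symmetric and alternating groups, the papers \cite{LST}, \cite{Se} bound, up to a constant factor, the first tensor power containing all irreducibles. This is the first $r$ with $s(r)<1$. The preprint \cite{Sl} gives uniform asymptotics for Kronecker coefficients of three representations of nearly maximal dimension. We know of no earlier separation cutoff for general irreducible $\eta$.

This paper settles the cutoff question for all irreducible $\eta$. Let $a$ and $b$ be the values of $\chi^\eta/d_\eta$ at a transposition and at a 3-cycle. Let $w(\eta)=\max(\eta_1,\eta_1')$ be the length of the longest row or column.

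\begin{theorem} \label{main}
For each $n$, let $\eta$ be an irreducible representation of $S_n$ with $d_\eta>1$.
\begin{enumerate}
\item Suppose that $w(\eta)=n^{1-o(1)}$. Then $0<b<1$ for large $n$. Put $u=\log(1/|a|)\in(0,\infty]$ and $v=\log(1/b)$. The walk has a separation cutoff at time
\[ T=\begin{cases} 2\log n/u & \text{if } u/v\le 2/3,\\
\log n/(2u-v) & \text{if } 2/3\le u/v\le 3/4,\\
2\log n/v & \text{if } u/v\ge 3/4. \end{cases} \]
\item If $w(\eta)\le n^{1-\delta}$ for a fixed $\delta>0$, then $s(r)\to0$ for every fixed $r>\max(9,3/\delta)$.
\end{enumerate}
In particular there is a separation cutoff if and only if $w(\eta)=n^{1-o(1)}$.
\end{theorem}

\begin{theorem} \label{profile}
In part 1 of Theorem \ref{main}, suppose that $u/v\to\vartheta$. Then, uniformly in $r$:
\begin{enumerate}
\item If $\vartheta<2/3$, then $s(r)=1-\exp\left(-\frac12 n^2|a|^r\right)+o(1)$.
\item If $2/3<\vartheta<3/4$, then $s(r)=1-\exp\left(-\frac{3}{16}\,n\,a^{2r}b^{-r}\right)+o(1)$.
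\end{enumerate}
\end{theorem}

For example, if $\eta_1=n-j$ with $j=o(n)$, then $u/v\to2/3$ and $T\sim(n/j)\log n$. Two-row shapes with both rows proportional to $n$ lie in the first regime. A hook with first row $pn$ lies in the second regime if $p_0<p<1$ and in the third if $1/2\le p<p_0$. Here $p_0\approx0.836$ is given by $(2p_0-1)^2=(5+2\sqrt{13})/27$. Part 1 of Theorem \ref{main} also holds for Young permutation modules, including the defining representation; see the remarks at the end.

The first profile in Theorem \ref{profile} is familiar from the birthday problem and from riffle shuffles \cite{FN}. We do not determine the profile when $\vartheta=2/3$, where Theorem \ref{old} lies, or when $\vartheta\ge3/4$.

The proof of Theorem \ref{old} identifies the extremal $\lambda$ as the sign representation. No such description is available in general. Bounding the terms of the character formula in absolute value also fails, because when $\vartheta>2/3$ the 3-cycles alone can contribute a power of $n$ at time $T$. Our upper bound has three steps:
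\begin{enumerate}
\item Collect the $r$ factors into a bounded number of groups, and replace each group by a typical irreducible constituent.
\item Follow the number of $S_\ell$-invariant vectors as $\ell$ grows. Averaging over the unused points shows that all cycles of length at least three together contribute an almost non-negative amount.
\item Insert the last few points all at once.
\end{enumerate}
The averaging in step 2 is a finite version of a device from the theory of the infinite symmetric group, due to Olshanski and used in Okounkov's proof of Thoma's theorem \cite{O}.

Section \ref{prelim} fixes notation, and Section \ref{averaging} proves averaging and concentration estimates. Section \ref{recursion} derives the recursion. Sections \ref{upper} and \ref{lower} bound the separation distance from above and from below.

\section{Preliminaries} \label{prelim}

This section records the facts about characters which will be needed; see \cite{OV}, \cite{Sag} for background. A separation cutoff at $T$ means that $T\to\infty$, and that $s(\lfloor(1-\epsilon)T\rfloor)\to1$ and $s(\lfloor(1+\epsilon)T\rfloor)\to0$ for each $\epsilon\in(0,1)$.

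We write $F\lesssim G$ for $F=O(G)$. Implied constants may depend on fixed parameters such as $\epsilon$ and $t$ below, but not on $n$ or on the partitions involved. We let $(m)_j=m(m-1)\cdots(m-j+1)$, and $|g|$ is the least number of transpositions with product $g$.

Put $\phi^\lambda=\chi^\lambda/d_\lambda$. Then $(\phi^\eta)^r=\sum_\lambda K^r(\hat1,\lambda)\phi^\lambda$, so
\begin{equation} \label{charformula}
\frac{K^r(\hat1,\lambda)}{\pi(\lambda)}=\sum_{g\in S_n}\phi^\eta(g)^r\phi^\lambda(g).
\end{equation}
Thus $1-s(r)$ is the largest $c$ for which $(\phi^\eta)^r-c\,1_{\{id\}}$ is a non-negative combination of characters. It follows that $s(r)$ is non-increasing and is unchanged by transposing $\eta$. It also follows that for $j\le n$ and any normalized character $\psi$ of $S_j$,
\begin{equation} \label{test}
1-s(r)\le\sum_{g\in S_j}\phi^\eta(g)^r\psi(g).
\end{equation}

For $\nu\vdash m$, let $q_k(\nu)$ be the value of $\phi^\nu$ at a $k$-cycle. The content of the box $(i,j)$ is $j-i$. With sums running over the contents of all boxes of $\nu$,
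\begin{equation} \label{contents}
\binom m2q_2(\nu)=\sum c,\qquad 2\binom m3q_3(\nu)=\sum c^2-\binom m2 .
\end{equation}
We name addable and removable boxes by their contents. The \emph{down chain} moves from $\nu$ to $\nu-c$ with probability $p(\nu,c)=d_{\nu-c}/d_\nu$. By the branching rule each $q_k$ is a martingale for it. Writing $x=c/(m-1)$ for the removed box, \eqref{contents} gives
\begin{equation} \label{moments}
\EE x=q_2(\nu),\qquad \EE x^2=\frac{(m-2)q_3(\nu)+1}{m-1},
\end{equation}
\begin{equation} \label{increments}
\begin{split}
q_2(\nu-c)-q_2(\nu)&=\tfrac{2}{m-2}(\EE x-x),\\
q_3(\nu-c)-q_3(\nu)&=\tfrac{3(m-1)}{(m-2)(m-3)}(\EE x^2-x^2).
\end{split}
\end{equation}
From \eqref{contents} and \eqref{moments} one also has
\begin{equation} \label{width}
(w(\nu)/m)^3-O(1/m)\le q_3(\nu)\le(w(\nu)/m)^2 .
\end{equation}

Except in the proof of part 2 of Theorem \ref{main}, we assume from now on that $\eta_1=w(\eta)=n^{1-o(1)}$.

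\begin{lemma} \label{uv}
One has $b=n^{-o(1)}$, $b<1$, $1-a\le4v$ and $u\ge(\frac12-o(1))v$. If $v\to0$, then $u/v\to2/3$. Moreover $T\to\infty$ and $2\le Tv/\log n\le4+o(1)$.
\end{lemma}

\begin{proof}
Let $j=n-\eta_1\ge1$. By \eqref{width}, $b=n^{-o(1)}$ and $v\ge1-b\ge j/n$. Number the boxes row by row, and let $c_i$ be the content of the $i$th. By \eqref{contents},
\[ \binom n2(1-a)=\sum_{i>\eta_1}(i-1-c_i),\qquad 2\binom n3(1-b)=\sum_{i>\eta_1}\left((i-1)^2-c_i^2\right). \]
In these sums $|c_i|\le j$. So $1-a\le4j/n$, and if $j=o(n)$ then $1-a\sim2j/n$ and $1-b\sim3j/n$. By \eqref{moments}, $a^2\le b+(1-b)/(n-1)\le be^{o(v)}$. The claims about $T$ follow.
\end{proof}

\section{Averaging and concentration} \label{averaging}

This section bounds averages of a permutation under conjugation, and then describes the typical constituent of a tensor power.

Let $L\subseteq\{1,\dots,n\}$ have $m$ elements. For $\nu\vdash m$, let $\Pi^L_\nu$ be the corresponding central idempotent of $\Sym(L)$. For $g\in S_n$, let $\bar g$ be the average of its conjugates by $\Sym(L)$. Norms are operator norms in any unitary representation. For $p\notin L$, the Jucys--Murphy element $J_p=\sum_{j\in L}(p\,j)$ commutes with $\Sym(L)$. Its eigenvalues on the range of $\Pi_\nu^L$ are contents of addable boxes, so $\|J_p\Pi^L_\nu\|\le w(\nu)$.

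The first lemma is a variant of estimates of Biane \cite{B} and F\'eray and \'Sniady \cite{FS}.

\begin{lemma} \label{small}
If $g\in\Sym(L\cup\{p\})$ moves a bounded number of points, then $\|\bar g\Pi^L_\nu\|\lesssim(w(\nu)/m)^{|g|}$. For fixed $k\ge3$, one has $|q_k(\nu)|\lesssim|q_3(\nu)|^{k/3}+1/m$.
\end{lemma}

\begin{proof}
Induct on the number of points of $L$ moved by $g$. If $g(p)=j\ne p$, write $g=g'(p\,j)$. Then $g'$ fixes $j$ and $|g'|=|g|-1$. All but $O(1)$ terms of $g'J_p$ are conjugate to $g$ under $\Sym(L)$. The others have length at least $|g|-2$ and move fewer points of $L$. The bound follows since $w(\nu)^2\ge m$.

If $g\neq id$ fixes $p$, the norm is at most $|\phi^\nu(g)|$. Choose a moved point $p'\in L$ and apply the induction hypothesis to $L\setminus\{p'\}$, $p'$ and the diagrams $\nu-c$.

Finally, all but a proportion $O(1/m)$ of the terms in the $(k-1)$st power of the last Jucys--Murphy element of $S_m$ are $k$-cycles. So $q_k(\nu)=\EE x^{k-1}+O(1/m)$. Now use \eqref{moments} and \eqref{width}.
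\end{proof}

For permutations of large support we need a bound on the number $d_{\nu/\alpha}$ of standard skew tableaux. Bounds of this kind are due to Teyssier \cite{T}; the version used here has a short proof.

\begin{lemma} \label{skew}
If $\nu\vdash m$, $w(\nu)\le\kappa m$ and $\alpha\vdash j$, then $d_{\nu/\alpha}/d_\nu\le(2e^3\kappa)^je^{1/(2\kappa^2)}$.
\end{lemma}

\begin{proof}
Put $F(\mu,\alpha)=(|\mu|)_{|\alpha|}\,d_{\mu/\alpha}/d_\mu$ for $\mu\subseteq\nu$. Okounkov and Olshanski \cite{OO} proved that
\[ F(\mu,(k))=\sum_{i_1\le\dots\le i_k}(\mu_{i_1}-k+1)(\mu_{i_2}-k+2)\cdots\mu_{i_k}. \]
Read from the right, the factors decrease by at most one at a time. So in a non-zero term they are all positive. With $\xi=\min(1/(2\kappa m),k/m)$, this gives
\[ F(\mu,(k))\le\xi^{-k}\prod_i(1-\xi\mu_i)^{-1}\le\left(e^2m\max(2\kappa,1/k)\right)^k. \]
By transposition the same holds for $(1^k)$.

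The first row or the first column of $\alpha$ has length $k\ge\sqrt j$. Let $\alpha^-$ be the rest of $\alpha$. By Pieri's rule, $F(\mu,\alpha)$ is at most the displayed bound times $\max F(\mu^-,\alpha^-)$, taken over $\mu^-\subseteq\mu$ with $k$ fewer boxes. Iterating,
\[ F(\nu,\alpha)\le\prod_{i=1}^je^2m\max(2\kappa,i^{-1/2})\le(2e^2\kappa m)^je^{1/(2\kappa^2)}. \]
To finish, use $(m)_j\ge(m/e)^j$.
\end{proof}

\begin{lemma} \label{large}
Let $w(\nu)\le\kappa m$, where $m^{-1/3}\le\kappa\le1$. Suppose that $g\in S_n$ moves $h$ points of $L$, and that $I\subseteq L$ satisfies $gI\cap I=\emptyset$. Then $\|\bar g\Pi^L_\nu\|\le C^h\kappa^{|I|}$ for an absolute constant $C$.
\end{lemma}

\begin{proof}
Let $I=\{i_1,\dots,i_j\}$, so $j\le h$.

First suppose that $h\le\kappa m/2$. Put $p_k=g(i_k)$, and let $L'$ consist of $I$ and the fixed points of $g$ in $L$. Then $g=(p_1\,i_1)\cdots(p_j\,i_j)g'$, where $g'$ fixes $L'$ pointwise. The average of $g$ over $\Sym(L')$ is $\Theta_jg'/(|L'|)_j$. Here $\Theta_k$ is the sum of $(p_1\,l_1)\cdots(p_k\,l_k)$ over distinct $l_1,\dots,l_k\in L'$. One checks that
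\[ \Theta_k=\Theta_{k-1}\sum_{l\in L'}(p_k\,l)-\sum_{k'<k}(p_{k'}\,p_k)\Theta_{k-1}. \]
Hence $\|\Theta_j\|\le(2\kappa m)^j$ on the $\Sym(L')$-isotypic components whose shapes lie in $\nu$. These contain the range of $\Pi_\nu^L$. Since $(|L'|)_j\ge(m/2)^j$, we get $\|\bar g\Pi^L_\nu\|\le(4\kappa)^j$.

Now suppose that $h>\kappa m/2\ge1/(2\kappa^2)$. The average of $g$ over $\Sym(I)$ is $\Omega g$, where $\Omega$ is the average of $(\tau,\tau^{-1})$ in $\Sym(I)\times\Sym(gI)$. By Schur orthogonality, $\Omega$ vanishes on $\alpha\otimes\alpha'$ for $\alpha\neq\alpha'$, and equals the flip divided by $d_\alpha$ for $\alpha=\alpha'$. Therefore, for any vectors $\zeta,\zeta'$,
\[ |\langle\zeta',\Omega g\zeta\rangle|\le\sum_{\alpha\vdash j}\|\Pi^I_\alpha\zeta'\|\,\|\Pi^I_\alpha\zeta\|/d_\alpha . \]
The range of $\Pi^L_\nu$ is the tensor product of $\nu$ with a multiplicity space, and $\bar g$ acts only on the latter. Take $\zeta=e\otimes\xi$ and $\zeta'=e\otimes\xi'$ with unit vectors $\xi,\xi'$, and average over $e$ in an orthonormal basis of $\nu$. This yields $\|\bar g\Pi^L_\nu\|\le\sum_{\alpha\vdash j}d_{\nu/\alpha}/d_\nu$. By Lemma \ref{skew} this is at most $(4e^3\kappa)^je^h$.
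\end{proof}

One can always choose $|I|\ge h/3$. So under the hypotheses of Lemma \ref{large}, if $g\in S_m$ moves $h$ points, then
\begin{equation} \label{crude}
|\phi^\nu(g)|\le(C\kappa^{1/3})^h .
\end{equation}

\begin{proof}[Proof of part 2 of Theorem \ref{main}]
Take $\kappa=\max(n^{-\delta},n^{-1/3})$. By \eqref{charformula} and \eqref{crude}, $s(r)\le\sum_{h\ge2}(nC^r\kappa^{r/3})^h\to0$.
\end{proof}

The next lemma justifies the grouping of tensor factors.

\begin{lemma} \label{conc}
Let $D=n^\delta$ with $\delta\in(0,1/10]$ fixed. Suppose that $kv\lesssim\log n$ and $n/\log n\le m\le n$. Let $\nu\vdash m$ be random with $\EE\phi^\nu=(\phi^\eta)^k$ on $S_m$. For large $n$, with probability at least $1-e^{-n/D^4}$,
\[ |q_2(\nu)-a^k|\le1/D\quad\text{and}\quad|q_3(\nu)-b^k|\le1/D. \]
\end{lemma}

\begin{proof}
Fix $j\in\{2,3\}$, and put $q=q_j(\eta)^k$ and $p=\lfloor n/(D\log^2n)\rfloor$. Run $k$ independent down chains from $\eta$ for at most $3p$ steps, ending at $\mu^1,\dots,\mu^k$.

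The quantity $\binom{|\mu|}2(1-q_2(\mu))$ does not increase along a chain. So at each step $1-x\in[0,2]$ has conditional mean at most $2(1-a)$. The sum $U$ of all these variables therefore satisfies $\EE e^U\le e^{O(pk(1-a))}=e^{O(p\log n)}$. By \eqref{increments}, each step changes $q_j$ by $O((1-a+1-x)/n)$. Hence for a constant $c>0$,
\begin{equation} \label{chains}
\Big|\prod_{l=1}^kq_j(\mu^l)-q\Big|\le\frac1{4D}\quad\text{with probability at least }1-e^{-cn/D}.
\end{equation}

Choose disjoint $j$-cycles $g_1,\dots,g_p$ in $S_m$, and put $F_i=(g_i+g_i^{-1})/2$. For $\xi=\pm1/(8D)$, let $E_i$ be the normalized trace of $\exp(\xi(F_1+\dots+F_i))$ on $\eta^{\otimes k}$.

Use $e^{\xi F_{i+1}}\le1+\xi F_{i+1}+\xi^2$. Inside the trace, $F_{i+1}$ may be averaged over the permutations of the points not moved by $g_1,\dots,g_i$, independently in each tensor factor. This replaces it by $\prod_lq_j(\mu^l)$. Since $E_i\ge e^{-p}$, \eqref{chains} gives
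\[ E_{i+1}\le\left(1+\xi q+\frac{|\xi|}{4D}+\xi^2\right)E_i+2e^{p-cn/D}\le\exp\left(\xi q+\frac{|\xi|}{2D}\right)E_i . \]
Each $F_i$ has normalized trace $q_j(\nu)$ on $\nu$, so $\EE e^{\xi pq_j(\nu)}\le E_p$ by Jensen's inequality. Thus $|q_j(\nu)-q|>1/D$ has probability at most $2e^{-p/(16D^2)}$.
\end{proof}

\section{A recursion for multiplicities} \label{recursion}

This section refines the sum \eqref{charformula} into non-negative pieces which satisfy an exact recursion.

Fix $\lambda^0,\dots,\lambda^t\vdash n$, and let $\tr$ be the normalized trace on $\lambda^0\otimes\dots\otimes\lambda^t$. The group $S_n^{t+1}$ acts on this space, and $S_n$ acts diagonally. The operator $\sigma_\ell=\sum_{g\in S_\ell}g$ is positive semidefinite. Put
\[ Z_\ell=\tr\sigma_\ell=\sum_{g\in S_\ell}\prod_{i=0}^t\phi^{\lambda^i}(g). \]
Throughout, $m=n-\ell$ and $L_\ell=\{\ell+1,\dots,n\}$. The essential point is that $\sigma_\ell$ commutes with the whole product group $\Sym(L_\ell)^{t+1}$.

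For a tuple $\nu=(\nu^0,\dots,\nu^t)$ of partitions of $m$, let $\Pi_\nu=\bigotimes_i\Pi^{L_\ell}_{\nu^i}$. For a tuple $c=(c_0,\dots,c_t)$ of addable boxes, define
\[ Z_\ell(\nu)=\tr(\sigma_\ell\Pi_\nu),\qquad W_\ell(\nu,c)=\tr(\sigma_\ell\Pi_\nu\Pi_{\nu+c}), \]
with $W_0=0$. These numbers are non-negative, and $\sum_cW_\ell(\nu,c)=Z_\ell(\nu)$ for $\ell\ge1$. We regard them as measures and write $Z_\ell(F)$, $W_\ell(F)$ for integrals. Put $p(\nu,c')=\prod_ip(\nu^i,c_i')$. For a function $F$ of pairs, define
\begin{align*}
\PP F(\nu)&=\sum_{c'}p(\nu,c')F(\nu-c',c'),\\
\HH F(\nu,c)&=\sum_{c'}p(\nu,c')\frac{F(\nu-c',c')}{\prod_i(c_i-c_i')}.
\end{align*}
Both are tensor products of one-coordinate operators, and $|\HH F|\le\PP|F|$.

\begin{lemma} \label{loop}
For $0\le\ell<n$, one has $W_{\ell+1}(F)=Z_\ell(\PP F)+\ell\,W_\ell(\HH F)$.
\end{lemma}

\begin{proof}
The projection $E=\Pi_{\nu-c'}\Pi_\nu$ commutes with $S_\ell$. Also $\sigma_{\ell+1}=\sigma_\ell(1+\sum_{j\le\ell}(j,\ell+1))$. So
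\[ W_{\ell+1}(\nu-c',c')=\tr(\sigma_\ell E)+\ell\tr(\sigma_\ell\,(\ell,\ell+1)E). \]
Average over conjugation by $\Sym(L_\ell)^{t+1}$. Then $E$ becomes $p(\nu,c')\Pi_\nu$. Since branching is multiplicity free, $(\ell,\ell+1)E$ becomes a linear combination of the projections $\Pi_\nu\Pi_{\nu+c}$. In Young's orthogonal form for the order $n,n-1,\dots,1$, the diagonal entries of $(\ell,\ell+1)$ are $1/(c_i-c_i')$. Taking traces, the coefficient of $\Pi_\nu\Pi_{\nu+c}$ is $p(\nu,c')/\prod_i(c_i-c_i')$.
\end{proof}

On smooth functions $\HH$ is nearly a multiplication operator. Consider a single coordinate $\lambda\vdash n$. Let $\Delta(\nu)$ be the Euclidean distance between $q(\nu)=(q_2(\nu),q_3(\nu))$ and $q(\lambda)$. For $0\le\theta\le1$, put
\[ Q(\nu)=\exp(-\theta|\nu|\Delta(\nu)^2),\qquad x(\nu,c)=c/|\nu|\in[-1,1]. \]
For a function $F$ of $x$, let $\|F\|=\sup|F|+\sup|F'|$.

\begin{lemma} \label{onecoord}
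At $\nu\vdash m$, with $m\ge6$, the following hold.
\begin{enumerate}
\item $Q(\nu-c')=(1+O(\theta\Delta+\theta/m))Q(\nu)$, and $\PP Q\ge Q\,e^{\theta\Delta^2-O(\theta/m)}$.
\item For $j=1,2$, one has $\HH^j(QF)=Q\,[\gamma_jx^jF(x)+O(\|F\|/m)]$, where $\gamma_j=1+O(\theta\Delta+\theta/m)$ does not depend on $F$.
\item Both $\PP(Qx)$ and $\PP\HH Q$ equal $Q\,[q_2(\lambda)+O(\Delta+1/m)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x'=c'/(m-1)$. By \eqref{increments}, $q(\nu-c')=q(\nu)+\xi/m$. Here $\xi$ has mean zero and is a polynomial in $q(\nu)$ and $x'$ with bounded coefficients. So $Q(\nu-c')/Q(\nu)$ equals
\[ \gamma(q(\nu),x')=\exp\left(\theta\Delta^2-\theta\,\tfrac{m-1}{m}\left(2\langle q(\nu)-q(\lambda),\xi\rangle+|\xi|^2/m\right)\right), \]
a function with bounded derivatives. This and Jensen's inequality give part 1.

Averaging a transposition gives a Jucys--Murphy element divided by $m$. So the proof of Lemma \ref{loop} shows that $\sum_{c'}p(\nu,c')/(c-c')=c/m=x$. Also $|x-x'|\le2|c-c'|/m$. Hence replacing $(\gamma F)(x')$ by $(\gamma F)(x)$ in the sum defining $\HH(QF)$ costs $O(Q\|F\|/m)$. This is the case $j=1$.

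For $j=2$, first use the case $j=1$ at $\nu-c'$, and replace $q(\nu-c')$ by $q(\nu)$ inside $\gamma$. The errors are $O(Q\|F\|/m)$, and remain so after $\HH$ is applied. Then apply the case $j=1$ to the main term. Part 3 follows from parts 1 and 2 and \eqref{moments}.
\end{proof}

\section{The upper bound} \label{upper}

This section bounds $Z_n$ from below, uniformly in $\lambda^0$. Fix $\epsilon\in(0,1)$ and an integer $t\ge10^4/\epsilon^2$. Put
\[ D=n^{10/t},\qquad M=\lceil D^{10}\rceil,\qquad N=n-M. \]
Assume that for $1\le i\le t$ there are numbers $\alpha_i\ge\beta_i$ with
\begin{equation} \label{hyp}
\begin{gathered}
n^{-5/t}\le\beta_i\le n^{-(2+\epsilon)/t},\\
|q_2(\lambda^i)|\le\alpha_i+1/D,\qquad|q_3(\lambda^i)-\beta_i|\le1/D .
\end{gathered}
\end{equation}
Let $A=\prod\alpha_i$, $B=\prod\beta_i$ and $z=nB^{1/3}$. Note that $1/D\le\beta_i^2$, $n^2B\le n^{-\epsilon}$ and $z\le n^{1/3}$.

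\begin{prop} \label{key}
The following hold uniformly in $\lambda^0,\dots,\lambda^t$ subject to \eqref{hyp}.
\begin{enumerate}
\item If $n^2A\lesssim1$, then $Z_n\ge\exp(-n^2A/2)-o(1)$.
\item If $nA^2/B\lesssim1$ and $z\ge D^3$, then $Z_n\ge\exp(-3nA^2/(16B))-o(1)$.
\end{enumerate}
\end{prop}

The proof uses three lemmas. Write $\Delta_i,x_i$ for the functions of Section \ref{recursion} in coordinate $i$. Let $Q$ now be the product of the weights in all $t+1$ coordinates. Let $\TT_j$ be the set of $\nu$ with $\Delta_i\le j/D$ for $1\le i\le t$; there is no condition on $\nu^0$. Put
\[ X=\prod_{i=1}^tx_i,\qquad\tX=\prod_{i=1}^t(x_i^2+D^{-2})^{1/2}. \]
Suppose that $\nu\in\TT_3$ and $m\ge M$. Then \eqref{moments} and \eqref{width} give
\begin{equation} \label{typical}
\PP X^2=(1+o(1))B,\qquad\PP\tX^2\lesssim B,\qquad\tX\lesssim B^{1/3}.
\end{equation}
The last bound applies to boxes added to $\nu$ and to boxes removed from it.

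\begin{lemma} \label{multi}
Let $m\ge M$, $\rho>0$ and $f=(1+\tX^2/\rho^2)^{-1}$. Let $F$ be a function of one $x_i$ with $\|F\|\lesssim1$. Then
\begin{gather*}
|\HH(QfF)|\lesssim Q\rho,\qquad|\HH(Q(1-f))|\lesssim Q\tX(1-f),\\
\HH^2(Qf)=Q\left[(1+O(\theta))\,x_0^2X^2f+O(D^5\rho^2/m)(1-f)\right].
\end{gather*}
The second bound also holds with coordinate $0$ omitted.
\end{lemma}

\begin{proof}
Apply part 2 of Lemma \ref{onecoord} in each coordinate. Expand according to the set $I$ of coordinates in which the error term is taken. Each error term is a linear functional of norm $O(1/m)$ on $C^1[-1,1]$. So the $I$ term is controlled by the mixed derivatives in distinct variables from $I$, maximized over the variables in $I$.

Let $f_*$ be $f$ or $1-f$. A mixed derivative of $f_*$ in $k$ distinct variables is $O(D^kf_*)$. Changing one variable changes $f_*$ by a factor of at most $2D^2$. Each factor of $\tX$ is at least $1/D$. Hence the $I$ term of $\HH^j$ is $O((D^5/m)^{|I|}Q\tX^jf_*)$. Finally $\tX f\le\rho$ and $\tX^2f=\rho^2(1-f)$.
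\end{proof}

The next lemma inserts the last $M$ points.

\begin{lemma} \label{jump}
$Z_n\ge(1-o(1))Z_N(\TT_3)$.
\end{lemma}

\begin{proof}
Fix $\nu^1,\dots,\nu^t\vdash M$ allowed in $\TT_3$, and let $\Pi=1\otimes\bigotimes_{i\ge1}\Pi^{L_N}_{\nu^i}$. It suffices to show that $\tr(\sigma_n\Pi)\ge(1-o(1))\tr(\sigma_N\Pi)$.

Put $\kappa=n^{-(1+\epsilon/4)/t}$, and let $\mu^i$ be the part of $\nu^i$ in the first $\kappa M$ rows and columns. The other boxes have $|c|\ge\kappa M/2$. By \eqref{contents}, their proportion is $O(\beta_i/\kappa^2)=O(n^{-\epsilon/(2t)})$.

Choose independent uniform subsets $L^i\subseteq L_N$ of sizes $|\mu^i|$. Let $E=\Pi\cdot(1\otimes\bigotimes_i\Pi^{L^i}_{\mu^i})$. By Schur's lemma the mean of $E$ is $\omega\Pi$ for some $\omega>0$. Also $\tr(\sigma_NE)=\omega\tr(\sigma_N\Pi)$ for every choice.

Call a choice good if each point of $L_N$ lies in at least $(1-\epsilon/10)t$ of the sets. This fails with probability $O(Mn^{-\epsilon^2/20})=o(1)$. Since $\tr(\sigma_nE)\ge0$ always, it is enough to prove that $\tr(\sigma_nE)\ge(1-o(1))\tr(\sigma_NE)$ for good choices.

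Write $\sigma_n=\sum g\sigma_N$, summed over cosets $gS_N$. Suppose that $g$ moves $h\ge1$ points of $L_N$ and sends $h'$ of them outside $L_N$. There are at most $M^{2h}n^{h'}$ such cosets. There is a set $I\subseteq L_N$ with $gI\cap I=\emptyset$ and $|I|\ge\max(h',h/3)$.

The operator $\sigma_NE$ is positive semidefinite and commutes with $\prod_i\Sym(L^i)$. Average $g$ over this group, and apply Lemma \ref{large} to $I\cap L^i$ in coordinate $i$. With a constant $C_1$ depending on $t$, this gives
\[ |\tr(g\sigma_NE)|\le C_1^h\kappa^{(1-\epsilon/10)t|I|}\tr(\sigma_NE)\le C_1^hn^{-(1+\epsilon/8)|I|}\tr(\sigma_NE). \]
The non-identity cosets therefore contribute a relative error of at most $\sum_{h\ge1}(h+1)(C_1M^2n^{-\epsilon/24})^h=o(1)$.
\end{proof}

The last lemma is a rough comparison, which will allow us to discard tuples near the boundary of $\TT_1$.

\begin{lemma} \label{rough}
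For $\ell\le N$, one has $Z_\ell(\TT_2)\lesssim\exp(O(mn^{-\epsilon/4}))Z_n$.
\end{lemma}

\begin{proof}
Use Lemma \ref{multi} with $\theta=0$ and $\rho=n^{-1-\epsilon/4}$. For $\nu\in\TT_3$ with $Z_\ell(\nu)>0$, set
\[ \tilde p(\nu,c')=f(\nu-c',c')W_{\ell+1}(\nu-c',c')/Z_\ell(\nu). \]
As $f\le1$, the measure $Z_{\ell+1}$ dominates the image under $\tilde p$ of $Z_\ell$ restricted to $\TT_3$. By \eqref{typical}, $\PP(1-f)\lesssim B/\rho^2\le n^{-\epsilon/2}$. Apply Lemma \ref{loop} to $fF$ times the indicator of the pairs $(\nu-c',c')$. For $F$ as in Lemma \ref{multi}, this gives
\[ \sum_{c'}\tilde p(\nu,c')F=\PP F(\nu)+O(n^{-\epsilon/4}). \]

Thus the row sums of $\tilde p$ are $1+O(n^{-\epsilon/4})$. Normalize them to get a Markov chain, stopped when it leaves $\TT_3$. By \eqref{increments}, the increments of $q(\nu^i)$ are $O(1/m)$ and have conditional mean $O(n^{-\epsilon/4}/m)$. Up to time $N$ the total drift is $o(1/D)$, and the martingale part has variance $O(1/M)$. By Doob's inequality, a chain started in $\TT_2$ stays in $\TT_3$ with probability $1-o(1)$. So $Z_N(\TT_3)\ge\frac12\exp(-O(mn^{-\epsilon/4}))Z_\ell(\TT_2)$. Now apply Lemma \ref{jump}.
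\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Transposing both $\lambda^0$ and $\lambda^1$ if necessary, assume that $y=q_2(\lambda^0)\ge0$. Put
\[ \theta=1/D,\qquad y'=\min(y,\theta/z),\qquad N_0=\lfloor n-n/D\rfloor . \]
In both parts $n^3A^2\lesssim n^{-\epsilon}$. We shall show that
\begin{equation} \label{goal}
\log Z_n\ge(1-o(1))\frac{n^3Byy'}3-(1+o(1))\frac{n^2Ay}2-o(1).
\end{equation}
Part 1 is then immediate. For part 2, if $y'=y$, minimize the quadratic in $y$. If $y'<y$, then $n^3By'=z^2/D$, whereas $n^2A\lesssim z^{3/2}=o(z^2/D)$. So the right side is at least $-o(1)$.

Let $f_\ell$ be the function in Lemma \ref{multi} with $\rho=\sqrt m/(nD^3)$. Let $Q^*=Q1_{\TT_1}$. Define the non-negative numbers
\begin{gather*}
Y_\ell=Z_\ell(Q^*),\qquad V_\ell=Z_\ell(Q^*\Delta_0^2),\qquad U_\ell=W_\ell(Q^*(1-f_\ell)),\\
G_\ell=\ell(\ell+1)W_\ell(Q^*X^2x_0^2),\qquad R_\ell=\ell(\ell+1)W_\ell(Q^*X^2(x_0-y')^2).
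\end{gather*}
Quantities with negative index are zero, and $Y_0=1$.

Below, $\PP$ and $\HH$ are applied at most twice to $Q^*$ times a bounded function, and the factor $1_{\TT_1}$ is moved outside them. This changes nothing unless $\nu\in\TT_2\setminus\TT_{1/2}$, and there $Q\le e^{-m/(4D^3)}$. By Lemma \ref{rough}, the resulting error in each inequality is at most $e^{-m/(5D^3)}Z_n$. These errors are suppressed until Step 3.

\medskip
\emph{Step 1: the growth of $Y_\ell$.} Let $1\le\ell\le N$ and $f=f_\ell$. Two applications of Lemma \ref{loop} give
\begin{equation} \label{three}
\begin{split}
Y_\ell-U_\ell={}&Z_{\ell-1}(\PP(Q^*f))+(\ell-1)Z_{\ell-2}(\PP\HH(Q^*f))\\
&+(\ell-1)(\ell-2)W_{\ell-2}(\HH^2(Q^*f)).
\end{split}
\end{equation}
One has $\PP(1-f)\lesssim B/\rho^2\le\theta/m$. So by part 1 of Lemma \ref{onecoord}, the first term is at least $(1-O(\theta/m))Y_{\ell-1}+\theta V_{\ell-1}$.

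In the second term, coordinate $0$ splits off and contributes the factor $y+O(\Delta_0+1/m)$. In the other coordinates write $f=1-(1-f)$. By part 3 of Lemma \ref{onecoord}, the constant $1$ contributes at most $(1+o(1))A$ in absolute value. For $1-f$, use Lemma \ref{multi}, \eqref{typical} and
\[ \tX(1-f)\le\tX^2\min(1/\rho,\tX/\rho^2). \]
Together with the factor $\ell-1$, these coordinates contribute at most
\[ e_\ell=(1+o(1))\ell A+O\left(n^2B\min\left(D^3/\sqrt m,\ zD^6/m\right)\right) \]
in absolute value. Since $e_\ell^2\lesssim n^{-\epsilon}/m$, we have $e_\ell\cdot O(\Delta_0+1/m)\le\theta\Delta_0^2/4+O(\theta/m)$.

By Lemma \ref{multi}, the third term is a non-negative quantity plus $O(\theta U_{\ell-2})$. If $\ell-2\le N_0$, then $f=1-o(1)$ on $\TT_1$ by \eqref{typical}. In that case the non-negative quantity is $(1+o(1))G_{\ell-2}$. Altogether,
\begin{equation} \label{step1}
\begin{split}
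Y_\ell-Y_{\ell-1}\ge{}&U_\ell-O(\theta)U_{\ell-2}+\theta V_{\ell-1}-\tfrac\theta4V_{\ell-2}\\
&-O(\theta/m)(Y_{\ell-1}+Y_{\ell-2})-e_\ell\,yY_{\ell-2}\\
&+(1-o(1))G_{\ell-2}1_{\{\ell-2\le N_0\}} .
\end{split}
\end{equation}

\medskip
\emph{Step 2: a lower bound on $G_\ell$.} Let $1\le\ell\le N_0$ and $\Phi=X^2(2y'x_0-y'^2)$. Then $G_\ell-R_\ell=\ell(\ell+1)W_\ell(Q^*\Phi)$. On $\TT_1$, Lemma \ref{onecoord} and \eqref{typical} give
\begin{align*}
\PP(Q\Phi)/Q&\ge(1-o(1))Byy'-O(By'(\Delta_0+1/m)),\\
n|\HH(Q\Phi)|/Q&\lesssim ny'\left(|X|^3+D^3\tX^3/m\right)\left(x_0^2+y'^2+1/m\right)\\
&\lesssim\theta\left(X^2x_0^2+X^2(x_0-y')^2+D^3\tX^2/m\right).
\end{align*}
The last line uses $n\tX y'\lesssim zy'\le\theta$. In this range $n^2D^3\tX^2/m\lesssim1-f_{\ell-1}$. Also $O(n^2By'\Delta_0)\le\theta\Delta_0^2/4+o(n^2Byy')$. So Lemma \ref{loop} yields
\begin{equation} \label{step2}
\begin{split}
G_\ell-R_\ell\ge{}&\left[(\ell^2-o(n^2))Byy'-O(\theta/m)\right]Y_{\ell-1}-\tfrac\theta4V_{\ell-1}\\
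&-O(\theta)(G_{\ell-1}+R_{\ell-1}+U_{\ell-1}).
\end{split}
\end{equation}

\medskip
\emph{Step 3: summation.} Let $\omega_0,\dots,\omega_N$ be any positive weights with $|\omega_{\ell+1}/\omega_\ell-1|\le\theta$. Sum \eqref{step2} with these weights to bound $\sum_{\ell\le N_0}\omega_\ell G_\ell$ from below. Insert the result in the weighted sum of \eqref{step1}. The negative terms in $R$, $U$ and $V$ are outweighed by the positive ones. What remains is
\begin{equation} \label{summed}
\sum_{\ell=1}^N\omega_\ell(Y_\ell-Y_{\ell-1})\ge\sum_{\ell=0}^{N-1}g_\ell\omega_\ell Y_\ell-O\Big(Z_n\sum_{\ell=1}^N\omega_\ell e^{-m/(5D^3)}\Big),
\end{equation}
where the numbers
\[ g_\ell=\left(\ell^21_{\{\ell<N_0\}}-o(n^2)\right)Byy'-(1+o(1))e_{\ell+2}\,y-O(\theta/m) \]
can be chosen independently of the weights.

Since $|g_\ell|\lesssim n^{-\epsilon/2}+\theta/m$, we may take $\omega_0=1$ and $\omega_{\ell+1}=(1-g_\ell)\omega_\ell$. Then $\omega_\ell\lesssim\omega_N\exp(O(mn^{-\epsilon/2}))$, so the error in \eqref{summed} is $o(\omega_NZ_n)$. Summation by parts turns \eqref{summed} into $\omega_NY_N\ge1-o(\omega_NZ_n)$. By Lemma \ref{jump}, $Y_N\le(1+o(1))Z_n$. Hence
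\begin{align*}
\log Z_n&\ge\sum g_\ell-o(1)\\
&\ge(1-o(1))\frac{n^3Byy'}3-(1+o(1))\frac{n^2Ay}2-O(n^2BzD^6y\log n)-o(1).
\end{align*}
If $y'<y$, the third term is $o(n^3Byy')$, because $z^2D^7\log n=o(n)$. If $y'=y$, it is $o(1+n^3By^2)$, because $nBz^2D^{12}\log^2n=o(1)$. This proves \eqref{goal}.
\end{proof}

To pass to tensor powers, write $r=k_1+\dots+k_t$ with $|k_i-r/t|\le1$. Take $\beta_i=b^{k_i}$ and $\alpha_i=\max(|a|,b)^{k_i}$. From now on,
\[ A=\max(|a|,b)^r,\qquad B=b^r . \]
Suppose that $n^{-9/2}\le B\le n^{-2-3\epsilon/2}$. One has $(\phi^\eta)^r=\EE\prod_{i=1}^t\phi^{\lambda^i}$, where the $\lambda^i$ are independent with laws $K^{k_i}(\hat1,\cdot)$. By Lemma \ref{conc}, \eqref{hyp} holds with probability $1-o(1)$. Also $Z_n\ge0$ always. So by \eqref{charformula}, \emph{both bounds in Proposition \ref{key} hold with $1-s(r)$ in place of $Z_n$.}

\begin{proof}[Proof of the upper bound in part 1 of Theorem \ref{main}]
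By monotonicity we may take $\epsilon\le1/10$. Let $r=\lfloor(1+\epsilon)T\rfloor$. By Lemma \ref{uv}, $B$ lies in the required range. Passing to subsequences, we may treat the following cases separately.

If $|a|\le b$ or $u/v\le2/3$, then $n^2A\to0$. Otherwise $T\ge\log n/(2u-v)$, so $nA^2/B\le n^{-\epsilon+o(1)}$. If in addition $z<D^3$, then $n^2A=(nA^2/B)^{1/2}z^{3/2}\to0$. In every case one part of Proposition \ref{key} gives $s(r)\to0$.
\end{proof}

\section{The lower bound} \label{lower}

This section applies \eqref{test} with two kinds of test character $\psi$, and completes the proofs. Keep the grouping $r=k_1+\dots+k_t$ and $D=n^{10/t}$, and assume that $B\ge n^{-9/2}$. Let $\ell\le n-n/\log n$.
\begin{enumerate}
\item[(I)] Here $|a|\ge b$, $1/y$ is a positive integer, and $\psi(g)=(\pm y)^{|g|}$, with sign opposite to that of $a^r$. This is the normalized character of $(\mathbb C^{1/y})^{\otimes n}$, possibly twisted by the sign character.
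\item[(II)] Here $y=\ell^{-1/2}$, and $\psi$ is the normalized character of a $k\times2k$ or $2k\times k$ rectangle, where $k=\lceil\sqrt{5\ell}\rceil$. If $a\neq0$, the orientation is chosen so that the sum of the contents has sign opposite to that of $a^r$.
\end{enumerate}

For $j\le\ell$, define $Z_j$ and $Z_j(\nu)$ as in Section \ref{recursion}, with the test representation in coordinate $0$ and $\eta^{\otimes k_i}$ in coordinate $i$. In case (II), $\nu^0$ has $2k^2-j$ boxes. By \eqref{test}, $1-s(r)\le Z_j$.

Call $\nu$ \emph{typical} if $|q_2(\nu^i)-a^{k_i}|\le1/D$ and $|q_3(\nu^i)-b^{k_i}|\le1/D$ for $1\le i\le t$. Let $E_j$ be the $Z_j$-measure of the remaining tuples.

\begin{lemma} \label{atypical}
Fix $c\in(0,1)$, and let $t$ be large in terms of $c$. Then $E_j\le e^{-\sqrt n}$ for all $j\le\ell$ and large $n$ in each of the following situations.
\begin{enumerate}
\item $\ell\le n^{1-c}$.
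\item $\psi$ is of kind {\rm(I)}, $r\lesssim\log n$, $B\le n^{-2-c}$ and $nB^{1/3}y\le n^{-c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection, in a single coordinate $i$, onto the atypical $\nu^i$. It suffices to bound $\tr(\sigma_j\Pi)$. By Lemma \ref{conc}, $\tr\Pi\le e^{-n/D^4}$. Part 1 follows from $\|\sigma_j\|\le j!$.

For part 2, put $\kappa=n^{-1/10}$. Remove the first row or first column from $\eta$ repeatedly, as long as one of them has length at least $\kappa n$. Let $n_1,\dots,n_h$ be the removed lengths, so $h\le1/\kappa$, and let $\mu\vdash n_0$ be what remains. By Pieri's rule, $\eta$ is contained in the representation $\tilde\eta$ induced from $\mu$ and the corresponding trivial or sign characters of $S_{n_1},\dots,S_{n_h}$.

Suppose that a row of length $l$ is removed, leaving column lengths $l_1\ge l_2\ge\cdots$. By the hook formula this contributes $\prod_{e=1}^l(1+l_e/(l-e+1))$ to $d_{\tilde\eta}/d_\eta$. By Chebyshev's sum inequality, the product is at most $\exp((1+\log n)n/l)$. Hence $d_{\tilde\eta}/d_\eta\le\exp(O(\kappa^{-2}\log n))$.

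The value $\phi^{\tilde\eta}(g)$ is an average over colorings of the points with class sizes $n_0,\dots,n_h$. Only colorings preserved by $g$ contribute. Independent colors with probabilities $n_e/n$ have exactly these class sizes with probability at least $(n+1)^{-h-1}$. Apply \eqref{crude} to $\mu$ if $n_0\ge\kappa n$, and the trivial bound otherwise. This gives
\[ |\phi^{\tilde\eta}(g)|\le(n+1)^{h+1}\prod\Big(\sum_{e=0}^h\xi_e^{\,l}\Big),\qquad\xi_0=C\kappa^{1/3},\quad\xi_e=n_e/n\ \ (e\ge1), \]
where the product runs over the cycles of $g$ of lengths $l\ge2$.

By \eqref{contents}, $\sum\xi_e^3\le b+O(\kappa)$. Also $\sum\xi_e\le1+O(\kappa^{1/3})$. So $\sum\xi_e^l\le(b+O(\kappa))^{l/3}$ for $l\ge3$, and $\sum\xi_e^2\le(b+O(\kappa^{1/3}))^{1/2}$ by the Cauchy--Schwarz inequality.

Since $\sigma_j\Pi$ is positive semidefinite, its unnormalized trace can only increase when the $r-k_i$ factors $\eta$ outside coordinate $i$ are replaced by $\tilde\eta$. In coordinate $i$, use $|\tr(g\Pi)|\le\tr\Pi$. Put $B'=b^{r-k_i}\le Bn^{5/t}$. Summing over cycle types,
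\[ \tr(\sigma_j\Pi)\le\exp\Big(n^{1/4}+4n^2B'^{1/2}+\sum_{l\ge3}(2n)^lB'^{l/3}y^{l-1}\Big)\tr\Pi . \]
For large $t$ this is at most $\exp(n^{1-c/3}-n/D^4)$, which suffices.
\end{proof}

\begin{lemma} \label{expand}
In either situation of Lemma \ref{atypical}, suppose that $\ell\to\infty$ and $\ell B^{1/3}y\le n^{-c}$. In case {\rm(I)},
\[ 1-s(r)\le\frac1n+\exp\left(-(1+o(1))\frac{\ell^2Ay}2+(1+o(1))\frac{\ell^3By^2}3+o(1)\right). \]
In case {\rm(II)}, $1-s(r)\le1/n+\exp(-c'\ell^2B+o(1))$ for a constant $c'>0$.
\end{lemma}

\begin{proof}
Let $h=\lceil2/c\rceil+3$, and take $t\ge2h$. Split $Z_j$ according to the length $l$ of the cycle containing $j$. For $2\le l\le h$, conjugate this cycle onto the points $j-l+1,\dots,j$. Then average it over the points above $j-l$, independently in each coordinate. Its contribution is
\[ (j-1)_{l-1}Z_{j-l}\Big(\prod_{i=0}^tq_l(\nu^i)\Big). \]
In case (I) the factor $q_l(\nu^0)$ may be replaced by $(\pm y)^{l-1}$. By Lemma \ref{small}, for $l\ge3$ and typical $\nu$ the product is $O(B^{l/3}y^{l-1})$.

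The longer cycles together contribute $(j-1)_h\tr(\sigma_{j-h}\tau)$, where $\tau$ is the cycle $(j-h,\dots,j)$. Average $\tau$ in the same way; in case (I), coordinate $0$ just gives the factor $(\pm y)^h$. By Lemma \ref{small} and \eqref{width}, the typical $\nu$ contribute $O((\ell B^{1/3}y)^h)Z_{j-h}$. Together with Lemma \ref{atypical}, this shows that
\begin{align*}
Z_j={}&Z_{j-1}+(j-1)c_2Z_{j-2}+(j-1)(j-2)c_3Z_{j-3}\\
&+o(\ell^2By^2+1/n)\max_{1\le l\le h}Z_{j-l}+o(n^{-2}).
\end{align*}
Here $c_l$, which depends on $j$, is an average of $\prod_iq_l(\nu^i)$ over typical $\nu$.

If some $Z_j\le1/n$, we are done. Otherwise induction gives $Z_j/Z_{j-1}=1+o(1)$, since $A\le B^{1/3}$ and so all coefficients after the first are $o(1)$. Therefore
\[ \log\frac{Z_j}{Z_{j-1}}\le(1+o(1))(j-1)c_2+(1+o(1))(j-1)(j-2)c_3+o(\ell^2By^2+1/n). \]
In case (I), $c_2=-(1+o(1))Ay$ and $c_3=(1+o(1))By^2$. Summing over $j\le\ell$ gives the result.

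In case (II), let $n'=2k^2\ge10\ell$. The rectangle has $|\sum c|=n'k/2$ and $\sum c^2\le n'^2/3$. After at most $n'/10$ boxes are removed, $\sum c$ has the same sign, and \eqref{contents} shows that $q_3$ is at most a negative constant times $1/\ell$. So $c_3$ is at most a negative constant times $B/\ell$. If $|a|\ge b$ then $c_2\le0$, and if $|a|<b$ then $|c_2|\lesssim By$. Summing again gives the result.
\end{proof}

\begin{proof}[Proof of the lower bound in part 1 of Theorem \ref{main}]
Let $\epsilon\le1/10$, $r=\lfloor(1-\epsilon)T\rfloor$ and $\ell=\lfloor n^{1-\epsilon/2}\rfloor$. We apply Lemma \ref{expand} with $c=\epsilon/20$.

If $u/v\le3/4$, then $A\ge n^{-2(1-\epsilon)}$ and $A^2/B\ge n^{-(1-\epsilon)}$. Use (I) with $y\sim n^{\epsilon/8}/(\ell^2A)$, which tends to zero. Then $(\ell B^{1/3}y)^3\le\ell^3By^2\lesssim n^{-\epsilon/4}$, while $\ell^2Ay\to\infty$. So $s(r)\to1$.

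If $u/v\ge3/4$, then $\ell^2B=n^{\epsilon+o(1)}$. Use (II). Here $\ell B^{1/3}y=\ell^{-1/6}(\ell^2B)^{1/3}\le n^{-1/10}$, so again $s(r)\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{profile}]
By Theorem \ref{main} and monotonicity, it suffices to treat $r=(1+o(1))T$. By Lemma \ref{uv}, $v$ is bounded away from zero, so $r\lesssim\log n$. In both parts $A=|a|^r$ and $n^{-9/2}\le B\le n^{-2-c}$ for a constant $c>0$. Take $\ell=\lfloor n-n/\log n\rfloor$ and a test character of kind (I).

In part 1, $A=n^{-2+o(1)}$, and $z=nB^{1/3}$ is at most a fixed negative power of $n$. Lemma \ref{expand} with $y=1$ gives $1-s(r)\le\exp(-n^2A/2)+o(1)$.

In part 2, $nA^2/B=n^{o(1)}$, and $z$ is at least a fixed positive power of $n$. Take $y\sim3A/(4nB)=z^{-3/2}n^{o(1)}$. Then $zy$ is at most a fixed negative power of $n$, and Lemma \ref{expand} gives $1-s(r)\le\exp(-3nA^2/(16B))+o(1)$.

The reverse inequalities are trivial along subsequences where the exponent tends to $-\infty$. Where it is bounded, they follow from Proposition \ref{key} with $\epsilon$ small and $t$ large.
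\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item Part 1 of Theorem \ref{main} holds for the Young permutation module of any shape $\mu\ne(n)$ with $\mu_1=n^{1-o(1)}$. Here $b=\sum(\mu_i)_3/(n)_3=n^{-o(1)}$ and $1-\mu_1/n\le v$. The inequality $a^2\le b+(1-b)/(n-1)$ passes to mixtures by convexity. The only other place where irreducibility of $\eta$ was used is Lemma \ref{conc}.

In its proof, condition instead on the rows of a random tabloid which contain the points already used. A $j$-cycle on the remaining $m$ points then has conditional expectation $\sum(m_i)_j/(m)_j$, where the $m_i$ are the remaining row sizes. Removing a point from row $i$ changes this by $O((1-\mu_1/n+1_{\{i\ne1\}})/n)$. This gives \eqref{chains}, and the rest is unchanged. The shape $\mu=(n-1,1)$ recovers the cutoff time of Theorem \ref{old}.

\item For $\vartheta>3/4$ we conjecture that $s(r)=1-\exp(-n^2b^r/3)+o(1)$. This is suggested by the contribution of 3-cycles to \eqref{charformula} when $\lambda$ is a square. A related factor $e^{-1/3}$ appears in \cite{Sl} for the Kronecker coefficient of three squares. Our proof needs $n^2b^r\le n^{-\epsilon}$, and so does not reach this profile.
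\end{enumerate}

\end{document}
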